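# Recognizing Wheeler Languages as Fast as the Best Equivalent Automaton Allows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker et al. decide whether a DFA with $n$ states and $m$ transitions accepts a Wheeler language in time $O(mp+m\log n)$, where $p$ is the co-lex width of the minimum DFA. We replace the minimum DFA in this bound by the best of all DFAs whose language has the same prefix closure. That automaton is neither given nor constructed. Over a fixed alphabet, our bound subsumes both their bound and the output-sensitive bound from ESA 2026. It is $O(n\log n)$ on explicit families where both are at least nearly quadratic. We also recognize the Wheeler languages with a complete minimum DFA in time $O(m\log n)$, and prove a matching conditional lower bound for every polynomial width.

## 1. Introduction

All DFAs are partial and *trim*: every state is reachable and can reach a final state. The alphabet is ordered, and $\prec$ is the co-lexicographic order on words.

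Let $I_u$ be the set of words that lead from the initial state to $u$. Write $u<v$ if every word of $I_u$ precedes every word of $I_v$. The *width* of a DFA is the largest number of pairwise incomparable states. A language is *Wheeler* if a Wheeler DFA [8] accepts it. Such a DFA has width 1.

The problem is to decide whether the language $L$ of a given DFA, with $n$ states and $m$ transitions, is Wheeler.

### Previous results

- Alanko, D'Agostino, Policriti and Prezza [2] gave the first polynomial algorithm.
- Becker, Cenzato, Kim, Kodric, Policriti and Prezza [1] achieved $O(mp+m\log n)$, where $p$ is the width of the minimum DFA. They also ruled out time $O(m^{2-\varepsilon})$ under the Orthogonal Vectors hypothesis.
- The later generalization to languages of higher width [3] takes $O(m^2)$ time in the Wheeler case.
- Becker, Cenzato, Prezza and Puttini [4] build the minimum Wheeler DFA from the minimum DFA in time $O(m_w\log m_w)$, where $m_w$ counts the output transitions. Their algorithm halts exactly when $L$ is Wheeler. Put $m_w=\infty$ otherwise.

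Running [1] and [4] in parallel gives the best previous bound known to us:

$$O\big(m\log n+\min\{mp,\ m_w\log m_w\}\big).\tag{1}$$

### New results

Let $\mathrm{Pref}(L)$ be the set of prefixes of words of $L$. Let $|D|$ be the number of states plus transitions of $D$. Define

$$\Phi(L)=\min\Big\{\,|D|\cdot\big(\mathrm{width}(D)+\log|D|\big)\ :\ D\text{ is a DFA with }\mathrm{Pref}(L(D))=\mathrm{Pref}(L)\Big\}.$$

**Theorem 1.** Over a fixed alphabet, a deterministic algorithm decides whether $L$ is Wheeler in time
$$O\big(m\log n+\Phi(L)\big).$$
Over $\sigma$ letters, with $\sigma$ unbounded, the time is $O(m\log n+\min\{mp,\ \Phi(L)\log\sigma\})$.

Over a fixed alphabet, the two terms of (1) come from two particular choices of $D$: the minimum DFA and the minimum Wheeler DFA. Theorem 1 attains every other trade-off between size and width as well. It also allows $D$ to accept a different language, because of the following result.

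**Theorem 2.** Over any alphabet, in time $O(m\log n)$ one can either establish that $L$ is not Wheeler, or establish that $L$ is Wheeler if and only if $\mathrm{Pref}(L)$ is. In particular, recognition takes time $O(m\log n)$ when the minimum DFA is complete, that is, when $\mathrm{Pref}(L)=\Sigma^*$.

The improvement can be a factor of nearly $n$. Section 6 gives two families of Wheeler languages over fixed alphabets with the following running times.

| Minimum DFA with $n$ states | Algorithm of [1] | Algorithm of [4] | Theorem 1 |
|---|---|---|---|
| Family A (complete) | $\Omega(n^2)$ | $\Omega(n^2)$ | $O(n\log n)$ |
| Family B (prefix-closed) | $\Omega(n^2/\log^2 n)$ | $2^{\Omega(n/\log n)}$ | $O(n\log n)$ |

We do not lower the worst-case bound in terms of $m$ alone, which remains quadratic. The next theorem shows that the product of size and width is conditionally optimal in every polynomial regime.

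**Theorem 3.** Assume the sparse case of the NFA Acceptance hypothesis [7], and let $0<\varepsilon<\kappa\le1$. No algorithm solves the problem in time $O(m^{1+\kappa-\varepsilon})$ on minimum DFAs of width at most $m^\kappa$. This holds even for prefix-closed languages over eight letters.

This assumption follows from the Orthogonal Vectors hypothesis [7, §1.2], so it is no stronger than the one used in [1]. A weaker assumption is useful now that a refutation of ETH, and hence of SETH, has been announced [16]. Our proofs do not use that announcement.

**Borrowed ideas.** We start from the characterization in [1]. Section 3 uses union–find on pairs of states, as in Hopcroft and Karp [10], and state merging, as for local automata [11]. Section 4 uses Hopcroft's smaller-half principle [12] and Paige–Tarjan counters [13]. Its traversal resembles the computation of LCP arrays from the Burrows–Wheeler transform [14].

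## 2. Preliminaries

We use the word RAM with $O(\log m)$-bit words, and $\log x$ means $\max(1,\log_2x)$. The letters are $0,\dots,\sigma-1$, and all of them occur in $L$. Outgoing transitions are sorted by label. We write $uw$ for the state reached from $u$ by reading $w$, when it exists.

Dictionaries keyed by states or pairs of states are sparse sets over uninitialized arrays [15]. Creation, lookup, insertion and deletion take constant time. Listing takes time linear in the number of keys. The address space is polynomial in $m$.

Words are compared from the right, and a proper suffix precedes the longer word. The *cone* $\Sigma^*w$ is convex in this order. Two cones are disjoint unless one defining word is a suffix of the other.

Finite and left-infinite words together form a complete linear order. In it, put $\mathrm{lo}(u)=\inf I_u$ and $\mathrm{hi}(u)=\sup I_u$. For distinct states, $u<v$ holds exactly when $\mathrm{hi}(u)\preceq\mathrm{lo}(v)$. We write $\gamma^\omega=\cdots\gamma\gamma$.

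The *pair graph* has the ordered pairs of distinct states as nodes. It has an edge $(u,v)\to(ua,va)$ whenever the latter is a node. A *twin pair* is a node on a cycle. Equivalently, it consists of distinct states $u,v$ that are *fixed* by a common nonempty word $\gamma$, meaning $u\gamma=u$ and $v\gamma=v$.

We use three published results.

- **(F1)** A partial DFA can be minimized in time $O(m\log n)$ [9].
- **(F2)** The ranks of all words $\mathrm{lo}(u)$ and $\mathrm{hi}(u)$ of a DFA, in their common order, can be computed in time $O(m\log n)$ ([6, §4]; [1, Lemma 4]). Comparability can then be tested in constant time.
- **(F3)** A regular language is Wheeler if and only if every twin pair of its minimum DFA is comparable. This is [1, Theorem 3], in the form stated in [5, Lemma 1].

A *congruence* is an equivalence $\theta$ on states such that, whenever $u\,\theta\,v$, the same letters are defined at $u$ and $v$, and $ua\,\theta\,va$ for each of them. It is *twin-free* if it contains no twin pair.

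Every nonempty word has a power $\eta$ that acts idempotently as a partial map on states. Thus $\eta$ fixes $x\eta$ whenever $x\eta$ is defined.

**Lemma 4.** If $(X,Y)$ is a twin pair of the quotient by a congruence, then there is a twin pair $(u,v)$ with $u\in X$ and $v\in Y$.

*Proof.* Let $\gamma$ fix $X$ and $Y$, and let $\eta$ be a power of $\gamma$ that is idempotent on the original states. For any $x\in X$ and $y\in Y$, take $(x\eta,y\eta)$. ∎

## 3. Reduction to the prefix closure

Let $A$ be the minimum DFA of $L$. Write $u\sim v$ if the same words can be read from $u$ and from $v$. This is a congruence. The quotient $B=A/{\sim}$, with all states final, is the minimum DFA of $\mathrm{Pref}(L)$. Both automata can be computed by (F1).

**Lemma 5.** $L$ is Wheeler if and only if $\mathrm{Pref}(L)$ is Wheeler and

$$\text{every twin pair }(u,v)\text{ of }A\text{ with }u\sim v\text{ is comparable.}\tag{$*$}$$

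*Proof.* Making all states of a trim Wheeler DFA for $L$ final gives one for $\mathrm{Pref}(L)$. Together with (F3), this proves necessity.

Conversely, a twin pair with $u\not\sim v$ maps to a twin pair $([u],[v])$ of $B$, which is comparable by (F3). Since $I_u\subseteq I_{[u]}$ and $I_v\subseteq I_{[v]}$, the states $u,v$ are comparable. Condition $(*)$ covers the other twin pairs, so (F3) applies. ∎

### 3.1 Comparable twin pairs

We need three observations.

**(O1)** If $uw$ is defined, then $\mathrm{lo}(uw)\preceq\mathrm{lo}(u)w$ and $\mathrm{hi}(u)w\preceq\mathrm{hi}(uw)$.

Indeed, $I_uw\subseteq I_{uw}$. Appending $w$ is an order isomorphism onto a closed interval, so it preserves infima and suprema of nonempty sets.

**(O2)** If $uw<vw$, then $u<v$. This follows by cancelling $w$.

**(O3)** If $\gamma$ fixes $u$, then $\mathrm{lo}(u)\preceq\gamma^\omega\preceq\mathrm{hi}(u)$.

To see this, note that a word different from $\gamma^\omega$ compares with $\gamma^\omega$ as it compares with every word ending in a sufficiently high power of $\gamma$. The set $I_u$ contains words ending in arbitrarily high powers of $\gamma$.

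Call a twin pair $(u,v)$ *special* if $u<v$. If $\gamma$ fixes a special pair, then (O3) gives

$$\mathrm{hi}(u)=\gamma^\omega=\mathrm{lo}(v).\tag{2}$$

Call this infinite word the *boundary* of the pair.

**Lemma 6.** In time $O(m\log n)$ we can either establish that $L$ is not Wheeler, or list all special pairs and establish that their boundaries are distinct.

*Proof.* Let $U$ be the set of states $u$ fixed by some $\gamma$ with $\mathrm{hi}(u)=\gamma^\omega$. Define $V$ in the same way with $\mathrm{lo}$.

Call a transition $ua=v$ *hi-tight* if $\mathrm{hi}(u)a=\mathrm{hi}(v)$. These are the transitions into $v$ that maximize $(a,\mathrm{hi}(u))$ lexicographically, so (F2) identifies them. The lo-tight transitions are found by minimizing, except that none enters the initial state.

By (O1), a closed walk at $u$ labelled $\gamma$ consists of hi-tight transitions exactly when $\mathrm{hi}(u)\gamma=\mathrm{hi}(u)$. This equation is equivalent to $\mathrm{hi}(u)=\gamma^\omega$. Hence $U$ is the set of states on hi-tight cycles, and strongly connected components give it in linear time. The same holds for $V$.

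If $\gamma^\omega=\gamma'^\omega$, then $\gamma^{|\gamma'|}=\gamma'^{|\gamma|}$. So two distinct states $u,u'\in U$ with the same supremum form a twin pair. They are incomparable: if $u<u'$, then (2) gives $\mathrm{lo}(u')=\mathrm{hi}(u')$, although $I_{u'}$ is infinite. In this case we reject by (F3). We likewise reject if two states of $V$ have the same infimum.

Otherwise, consider the pairs $(u,v)\in U\times V$ with $\mathrm{hi}(u)=\mathrm{lo}(v)$. By (2), they include all special pairs. Each of them is special: $u\ne v$ because $I_u$ is infinite, and a common power fixes both states. The boundary determines both $u$ and $v$, and matching ranks lists the pairs. ∎

### 3.2 Testing a congruence

**Lemma 7.** Whether a given congruence $\theta$ is twin-free can be decided in time $O(m+n\log n)$.

*Proof.* Maintain an equivalence $\approx$, initially equality. To unite two classes, relabel the smaller one. Use the following procedure.

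> **Join**$(u,v)$: If $u\approx v$, return. Otherwise call Join$(ua,va)$ for every letter $a$ defined at $u$, and then unite the classes of $u$ and $v$.

For every state $v$, call Join$(r,v)$, where $r$ is a fixed representative of its $\theta$-class. Answer "no" as soon as the total number of recursive calls exceeds $m$. Answer "yes" if all calls finish. The time bound is immediate.

When $u$ and $v$ are united, their successors are already equivalent. Hence $\approx$ is always a congruence contained in $\theta$. Moreover, every letter maps the relation after a union into the relation before it.

If all calls finish, then ${\approx}=\theta$ after fewer than $n$ proper unions. Every readable word of length $n$ therefore merges every pair in $\theta$. So $\theta$ is twin-free.

Conversely, suppose $\theta$ is twin-free, and ignore the limit on calls. Consider a call with $u\not\approx v$, and let $\approx_0$ be the relation at its start. Put

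$$E_k=\{(x,y)\in\theta:\ xw\approx_0yw\text{ for every word }w\text{ of length }k\text{ readable from }x\}.$$

These are equivalences, with ${\approx_0}=E_0\subseteq E_1\subseteq\cdots$. We have $E_{n^2}=\theta$, because a walk of that length in the pair graph repeats a node.

Let $k\ge1$ be least with $(u,v)\in E_k$. Letters map $E_j$ into $E_{j-1}$ for $j\ge1$. So the recursion terminates, and all nested calls have their arguments in $E_{k-1}$. Thus $\approx$ stays inside $E_{k-1}$ until this call performs its own union. That union therefore joins two different classes.

Consequently, a $\theta$-class of $c$ states with out-degree $d$ issues at most $(c-1)d$ recursive calls. The total is at most $m$, and the answer is "yes". ∎

### 3.3 Proof of Theorem 2

Apply Lemma 6, and suppose it does not reject. Let $Z$ be the set of special pairs $(u,v)$ with $u\sim v$. Define its set of exits by

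$$X=\{(ua,va):(u,v)\in Z,\ ua\text{ defined}\}\setminus Z.$$

The pairs of $Z$ have distinct first components, so $|X|\le m$.

Let $\theta_1\subseteq{\sim}$ be the least congruence containing $X$. Compute it with a work list: when a listed pair lies in two different classes, unite them and list its successor pairs. At most $m$ pairs are added, by the count at the end of Lemma 7.

Let $\theta_2$ be the equivalence generated by $\theta_1\cup Z$. The set $\theta_1\cup Z$ lies inside $\sim$ and is closed under transitions, so $\theta_2$ is a congruence. Use Lemma 7 to test two conditions:

- **(T1)** $\theta_1$ is twin-free in $A$.
- **(T2)** The congruence induced by $\sim$ on $A/\theta_2$ is twin-free.

The total time is $O(m\log n)$. By Lemma 5, the next two claims complete the proof.

**Claim 1. If $L$ is Wheeler, both tests pass.**

Suppose (T2) fails. Lemma 4 gives a twin pair in $\sim$ that is not in $\theta_2$. It is comparable by (F3), so it or its reversal belongs to $Z\subseteq\theta_2$. This is a contradiction.

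For (T1), let $\rho$ consist of the pairs $x\sim y$ from which no twin pair can be reached. Equivalently, every readable word of length $n^2$ merges $x$ and $y$. So $\rho$ is a twin-free congruence, and it suffices to show $X\subseteq\rho$.

Suppose that $(u,v)\in Z$, that $(ua,va)\in X$, and that $(u',v')=(uaw,vaw)$ is a twin pair. By (F3) it is comparable. By (O2) we must have $u'<v'$, and hence $ua<va$. Let $\gamma$ fix $(u,v)$, and let $\gamma'$ fix $(u',v')$. By (O1) and (2),

$$\gamma^\omega aw=\mathrm{hi}(u)aw\preceq\mathrm{hi}(u')=\gamma'^\omega=\mathrm{lo}(v')\preceq\mathrm{lo}(v)aw=\gamma^\omega aw.$$

Thus $\gamma^\omega aw$ has period $|\gamma||\gamma'|$. The displayed letter $a$ equals the letter that many positions to its left, which is the first letter of $\gamma$. A rotation of $\gamma$ therefore fixes $(ua,va)$. Hence $(ua,va)\in Z$, contradicting the definition of $X$.

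**Claim 2. If both tests pass, then $(*)$ holds.**

Let $(u,v)$ be a twin pair with $u\sim v$, fixed by an idempotent word $\eta$. By (T2), $u\,\theta_2\,v$. So there is a sequence $u=x_0,\dots,x_k=v$ in which each step is a pair of $\theta_1$, a pair of $Z$, or the reversal of a pair of $Z$.

The states $y_i=x_i\eta$ are defined because $x_i\sim u$, and $\eta$ fixes them. They form another such sequence from $u$ to $v$, since $\theta_1\cup Z$ is closed under transitions.

By (T1), every $\theta_1$-step of the new sequence is an equality. By (2), every $Z$-step uses a special pair with boundary $\eta^\omega$. There is at most one such pair. Since $u\ne v$, that pair consists of $u$ and $v$, so they are comparable. ∎

## 4. Listing twin pairs against an unknown automaton

In this section the alphabet size $\sigma$ is constant, and $B$ is any DFA, with state set $Q$.

Say that $D$ *refines* $B$ if the same words can be read from their initial states, and there is a map $\varphi$ with $I_x\subseteq I_{\varphi(x)}$ for every state $x$ of $D$. Such a map is onto $Q$.

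**Proposition 8.** There is an algorithm that, given only $B$, lists all its twin pairs. For every $D$ that refines $B$ and has $N$ states and width $q$, it runs in time $O(N(q+\log N))$.

The algorithm finds the minimal words that map $Q$ to a small set, and explores the pair graph only from those sets. The automaton $D$ appears only in the analysis.

### 4.1 Heavy words and seeds

Let $S_w=\{uw:u\in Q,\ uw\text{ defined}\}$. This is also the set of states reached by words ending in $w$. For letters $a,c$,

$$S_{aw}\subseteq S_w,\qquad S_{wc}=S_w\,c.$$

Fix an integer $t\ge1$. A word $w$ is *heavy* if $|S_w|>t$, and *light* otherwise. Every factor of a heavy word is heavy.

A light word is *critical* if all its proper factors are heavy. The *seeds* are the sets $S_w$ for critical $w$, counted once per word. Let $P_t$ be the set of pairs of distinct states that lie together in $S_w$ for some light $w$. The set $P_t$ grows with $t$.

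**Lemma 9.** Every node of the pair graph reachable from a pair inside a seed belongs to $P_t$. If there are finitely many heavy words, then every twin pair is reachable in this way.

*Proof.* Extensions of light words are light, which proves the first statement.

Let $\gamma$ fix the twin pair $(u,v)$. Some power of $\gamma$ is light, so it can be written as $zwz'$ with $w$ critical. The pair $(uzw,vzw)$ lies inside $S_w$, and $z'$ takes it to $(u,v)$. ∎

If $t\ge|Q|$, the only seed is $Q$. Until Section 4.4, assume $t<|Q|$.

The heavy words form a tree $\mathcal T$ rooted at the empty word $\epsilon$. The *children* of $w$ are the heavy words $aw$. The *heir* of a non-leaf $w$ is its child with the largest set $S_{aw}$, with ties broken by the letter $a$. Put

$$\Delta(w)=S_w\setminus S_{\mathrm{heir}(w)}.$$

Following heirs partitions $\mathcal T$ into paths, called *chains*. Let $\Lambda$ be the sum of $|S_w|$ over the first words $w$ of all chains.

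### 4.2 What a narrow refinement implies

**Lemma 10.** Let $D$ refine $B$, with $N$ states and width $q$, and let $t\ge4q$. Then $\mathcal T$ is finite, and:

1. there are at most $2N/t$ chains;
2. $\Lambda\le N+2N\log N$;
3. there are at most $2\sigma N/t$ critical words;
4. $|P_t|\le2N(t+q)$.

*Proof.* Split $\Sigma^*$ into an initial segment and its complement. States of $D$ that are reached by words on both sides are pairwise incomparable. So at most $q$ states *cross* any such cut.

Choose one representative word in $I_x$ for every state $x$ of $D$. Let $\nu(w)$ be the number of representatives that end in $w$.

Every state of $S_w$ is $\varphi(x)$ for some $x$ whose set $I_x$ meets the cone of $w$. Either the representative of $x$ lies in that cone, or $x$ crosses one of its two ends. Hence $|S_w|\le\nu(w)+2q$. For heavy $w$ this gives

$$\nu(w)>|S_w|/2>t/2.\tag{3}$$

In particular, every heavy word is a suffix of a representative, so $\mathcal T$ is finite.

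*Part 1.* Each chain ends in its own leaf. The leaves have disjoint cones, and by (3) each of these contains more than $t/2$ representatives.

*Part 2.* At each non-leaf, mark one child that maximizes $\nu$. The heir maximizes $|S_w|$. So the sum of $|S_w|$ over the non-heir children is at most its sum over the unmarked children. By (3),

$$\Lambda\le|Q|+2\sum_{w\ne\epsilon\text{ unmarked}}\nu(w).$$

The heavy suffixes of a representative form a path from the root. Each step to an unmarked child at least halves $\nu$. So each representative contributes at most $\log N$ to the sum. Finally, $|Q|\le N$.

*Part 3.* Every critical word has the form $wc$ with $w$ heavy. Fix $c$ and a chain. If $w$ comes before $w'$ on that chain, then $wc$ is a proper suffix of $w'c$, so they cannot both be critical. Hence there are at most $\sigma$ critical words per chain.

*Part 4.* Let $w_1,\dots,w_k$ be the light words whose proper suffixes are all heavy. Their cones $C_1,\dots,C_k$ are disjoint, and we number them in increasing order. Every light word has some $w_i$ as a suffix. So every pair in $P_t$ has the form $(\varphi(x),\varphi(y))$, where $I_x$ and $I_y$ both meet some $C_i$.

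Let $f(x)$ be the least index of a cone that $I_x$ meets. Up to exchanging $x$ and $y$, we have $f(y)\le f(x)\le i$. Fix $x$ and put $j=f(x)$.

- If $f(y)=j$, then $\varphi(y)\in S_{w_j}$. This leaves at most $t$ values for $\varphi(y)$.
- If $f(y)<j$, then $y$ crosses the cut just before $C_j$. This leaves at most $q$ values for $y$.

There are therefore at most $N(t+q)$ unordered pairs. ∎

### 4.3 Computing the seeds

Lemma 10 does not bound the lengths of chains, so we cannot afford to visit all of $\mathcal T$. We visit only the words at which something changes, and we handle heirs through the differences $\Delta$.

**Lemma 11.** There is a procedure Seeds$(t)$ with the following behaviour. If $\mathcal T$ is finite, it outputs the seeds and declares success in time $O(\Lambda)$. If $\mathcal T$ is infinite, it never declares success.

*Proof.* A heavy word $y$ is *idle* if it has exactly one child $ay$ and $S_{ay}=S_y$. All other heavy words, including the leaves, are *active*. The key property is:

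$$\text{if }y\text{ is idle with child }ay\text{ and }yc\text{ is heavy, then }yc\text{ is idle with child }ayc.\tag{4}$$

Indeed, $S_{ayc}=S_{yc}$, and $byc$ can be heavy only if $by$ is heavy. It follows from (4) that every prefix of an active word is active.

**Data.** Words are never stored. Each chain has a *record* with one slot per letter.

For heavy $yc$, the *table* $\tau(y,c)$ consists of a pointer to the record of the chain of $yc$, and a dictionary. The dictionary has key set $S_{yc}$, and the value at $v$ is $|\{u\in S_y:uc=v\}|$.

The *report* of an active word $y$ contains a pointer to the record of its chain and says whether $y$ is a leaf. If $y$ is not a leaf, the report also contains:

- the letter $a^*$ of its heir $a^*y$, and the list $\Delta(y)$;
- for every other child $ay$, the letter $a$, the list $S_{ay}$, and a pointer to a new record for the chain starting at $ay$.

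The *size* of a report is one plus the total length of its lists.

**Initialization.** Compute $S_c$ for every letter $c$, and output the light ones. If $\epsilon$ is idle, some letter permutes $Q$. Then $\mathcal T$ is infinite, and we stop without success. Otherwise build the report of $\epsilon$ and place it in a first-in first-out queue. Store the tables $\tau(\epsilon,c)$, for heavy $c$, in the record of the root chain.

**Processing the report of $y$.** Take all tables out of the record of its chain. For each of these tables $\tau(y,c)$, do the following.

1. If $y$ is a leaf, then so is $yc$. Enqueue the report of $yc$ and skip the remaining steps.
2. For every $u\in\Delta(y)$ with $uc$ defined, decrement the counter of $uc$. Delete the keys whose counters reach zero, and collect them in a list $\Delta'$. The dictionary now holds the counts for $(a^*y,c)$, and $\Delta'=S_{yc}\setminus S_{a^*yc}$.
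3. For every other child $ay$, build the dictionary of counts for $(ay,c)$ from the list $S_{ay}$.
4. Output each key set $S_{ayc}$ from steps 2 and 3 that has size at most $t$. The remaining words $ayc$ are exactly the children of $yc$. If there are none, $yc$ is a leaf.
5. If $yc$ has children, find its heir $byc$. If $b=a^*$, then $\Delta(yc)=\Delta'$. Otherwise compute
$$\Delta(yc)=(\Delta'\cup S_{a^*yc})\setminus S_{byc}.$$
Create records for the other children of $yc$, and list their sets.
6. For every child $ayc$ of $yc$, attach the pointer to its chain to its dictionary. This gives $\tau(ay,c)$. Store it in the record of the chain of $ay$. If $yc$ is active, enqueue its report.

If the queue becomes empty, declare success exactly when the number of leaf reports equals the number of records.

**Correctness.** Reports are processed in order of word length. We show by induction on length that each active word $y$ is processed exactly once, with its correct report, and that its record then holds exactly the tables $\tau(y,c)$ with $yc$ heavy.

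This holds for $\epsilon$. Let $y\ne\epsilon$ be active. Deleting its last letter gives an active word, and processing that word produces the report of $y$.

Let $z$ be the nearest active proper ancestor of $y$ in $\mathcal T$, and let $az$ be the child of $z$ on the way to $y$. Processing $z$ stored exactly the tables $\tau(az,c)$ in the record of the chain of $az$. All words on the path from $az$ to $y$, except $y$, are idle. So $y$ lies on that chain, and the tables in its record do not change before $y$ is processed.

By (4), passing from an idle word to its child changes neither the set of letters that have tables, nor the counters, nor the chains to which the tables point. The stored tables are therefore those of $y$. This completes the induction.

A critical word of length at least two has the form $ayc$, where $ay$ and $yc$ are heavy and $ayc$ is light. By (4), $y$ is active. So step 4 outputs exactly the seeds of these words. The initialization handles critical words of length one.

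The queue becomes empty exactly when there are finitely many active words. In that case there are finitely many chains, each with one record. A chain is finite exactly when it contains a leaf. Hence success is declared exactly when $\mathcal T$ is finite.

**Time.** Suppose $\mathcal T$ is finite. Along a chain, the sets $\Delta(y)$ are disjoint subsets of the set of its first word. The other lists in reports belong to first words of chains. Every non-leaf report contains a nonempty list, and there is one leaf per chain. So the reports have total size $O(\Lambda)$.

Apart from writing seeds, processing a report takes time linear in its size. The only case to check is $b\ne a^*$ in step 5, where $S_{a^*yc}$ is listed. There,

$$|S_{a^*yc}|\le|S_{byc}|\le|S_{by}|,$$

and $S_{by}$ is one of the lists in the report of $y$.

Finally, the proof of Lemma 10(3) shows that there are at most $\sigma$ seeds per chain. Each has size at most $t$, while each chain contributes more than $t$ to $\Lambda$. So writing the seeds also takes time $O(\Lambda)$. ∎

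### 4.4 Proof of Proposition 8

It remains to choose $t$ without knowing $N$ or $q$. For $t\ge|Q|$, let Seeds$(t)$ output $Q$ and declare success.

For budgets $R=2,4,8,\dots$, perform the following round.

1. For every power of two $t$ with $\log R\le t\le R$, run Seeds$(t)$ for at most $(R\log R)/t$ steps. Call $t$ *usable* if the run succeeds and its seeds satisfy $\sum|S|^2\le R$.
2. If some $t$ is usable, take the smallest one. Search the pair graph from all pairs inside its seeds. Abandon the round if more than $R$ nodes are found.
3. If the search finishes, compute the strongly connected components of the explored graph. Output the nodes that lie on cycles, and stop.

Any output is correct, by Lemmas 9 and 11. A round takes time $O(R)$, because the limits in step 1 form a geometric series with sum at most $2R$.

Fix a refinement $D$. Lemmas 10 and 11 give a constant $c\ge1$ such that, for every $t\ge4q$:

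- Seeds$(t)$ succeeds within $cN\log N$ steps;
- $\sum|S|^2\le cNt$ and $|P_t|\le cNt$.

These bounds also hold for $t\ge|Q|$, since then $|Q|^2\le Nt$.

Let $R$ be the first budget that is at least $CN(q+\log N)$, for a constant $C$. Let $t^*$ be the least power of two that is at least $\max(4q,\log R)$. Since $q\le N$, we have $t^*=O(q+\log N+\log C)$. So $cNt^*\le R$ if $C$ is large enough.

Then $(R\log R)/t^*\ge cN\log N$, so $t^*$ is usable. The smallest usable $t$ satisfies $|P_t|\le|P_{t^*}|\le R$. By Lemma 9, the search finishes. The total time of all rounds up to this one is $O(N(q+\log N))$. ∎

## 5. Proof of Theorem 1

Apply Theorem 2. If it does not reject, it remains to test $\mathrm{Pref}(L)$, whose minimum DFA is $B$. List the twin pairs of $B$ and test each for comparability using (F2). By (F3), this decides the problem.

Every DFA $D$ in the definition of $\Phi(L)$ accepts $\mathrm{Pref}(L)$ once all its states are made final. By the Myhill–Nerode theorem, it refines $B$. Over a fixed alphabet, Proposition 8 therefore gives total time $O(m\log n+\Phi(L))$.

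For general $\sigma$, put $r=\lceil\log\sigma\rceil$. Encode each letter as $\#$ followed by its $r$ bits, least significant first. With $\#\prec0\prec1$, this encoding preserves the co-lex order of words.

For a DFA $C$, form $C'$ by replacing the transitions leaving each state with the trie of their codes. The new states are pairs $(u,\pi)$, where $\pi$ is a nonempty proper prefix of the code of a letter defined at $u$. Then $D'$ refines $B'$ and has $O(|D|r)$ states.

We claim that $\mathrm{width}(D')\le2\,\mathrm{width}(D)$. The original states keep their order. The words reaching $(x,\pi)$ are the codes of the words of $I_x$, followed by $\pi$. Two distinct prefixes $\pi$ have disjoint cones, because each contains $\#$ exactly at its start. So all new states of an antichain share the same $\pi$, and their first components form an antichain of $D$. This proves the claim.

The twin pairs of $B$ are exactly the twin pairs of $B'$ that consist of original states. Building $B'$ and applying Proposition 8 takes time $O(|D|r(\mathrm{width}(D)+\log|D|))$, since $r\le\sigma\le|D|$. This gives $O(m\log n+\Phi(L)\log\sigma)$. Running the algorithm of [1] in parallel gives the stated minimum. ∎

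## 6. Separations from the earlier algorithms

The algorithm of [1] builds a node for every pair of distinct states whose open intervals $(\mathrm{lo},\mathrm{hi})$ intersect. The algorithm of [4] builds a Wheeler DFA. In a Wheeler DFA, each set $I_u$ is convex in $\mathrm{Pref}(L)$. So an increasing sequence of prefixes in which consecutive words are Myhill–Nerode inequivalent requires one state per word.

### Family A

Over $\{0,1,2,3\}$, take the words whose $k$-th letter from the end exists and is odd. The minimum DFA stores the parities of the last $k$ letters, initially all even. It is complete and has $n=2^k$ states. The last $k$ letters determine the state, so there are no twin pairs and the language is Wheeler.

Every state is reached by long words ending in a letter of $\{0,1\}$, and by long words ending in a letter of $\{2,3\}$. So every interval contains the word $2$, and [1] builds $n(n-1)$ nodes.

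In co-lex order, the $4^k$ words of length $k$ are alternately rejected and accepted. Hence every Wheeler DFA has at least $n^2$ states. Our algorithm takes time $O(n\log n)$.

### Family B

**Lemma 12.** Suppose all but $j$ states of a DFA have a *signature*, that is, a chosen word that is a suffix of every word reaching the state. Suppose no signature is a proper suffix of another, and each is used by at most $g$ states. Then the width is at most $j+g$.

*Proof.* Different signatures have disjoint convex cones, so states with different signatures are comparable. ∎

Let $\langle0\rangle,\dots,\langle k\rangle$ be distinct binary words of length $h=\lceil\log(k+1)\rceil$. Add three letters $\diamond,a,b$ with $a\prec b$. A *block* is a word

$$\diamond\ x\ \langle0\rangle\ c_1\ \langle1\rangle\cdots c_k\ \langle k\rangle\ x,\qquad x,c_1,\dots,c_k\in\{a,b\}.$$

Take the language of all prefixes of concatenations of blocks.

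The minimum DFA stores the position in the current block and, between its two occurrences, the letter $x$. It has $n=\Theta(k\log k)$ states. Every cycle uses its only $\diamond$-transition. So there are no twin pairs, and the language is Wheeler.

The $2k$ states that immediately follow some $c_i$ all have the word $b$ inside their intervals. Hence [1] builds $\Omega(k^2)$ nodes.

When the words $\diamond x\langle0\rangle c_1\cdots c_k\langle k\rangle$ are sorted, the letter $x$ alternates. Hence every Wheeler DFA has at least $2^{k+1}$ states.

Now let $D$ also remember $c_i$ until $\langle i\rangle$ has been read completely. Then $|D|=O(n)$. Every non-initial state has a signature of one of the forms

$$\diamond,\qquad \diamond x\pi,\qquad \langle i\rangle,\qquad \langle i-1\rangle c_i\pi,$$

where $\pi$ is a binary word shorter than $h$. The positions of the non-binary letters show that none of these is a proper suffix of another. Each is used by at most two states, one for each value of $x$.

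By Lemma 12, $\mathrm{width}(D)\le3$. Thus $\Phi(L)=O(n\log n)$.

## 7. Proof of Theorem 3

We use the following case of the hypothesis in [7]:

> For all $\beta,\delta>0$, no algorithm decides in time $O((e\ell)^{1-\delta})$ whether an NFA with $e$ transitions and $\Theta(e)$ states accepts a given word $T$ of length $\ell=\Theta(e^\beta)$.

By the equivalences in [7, §2], we may assume that the alphabet is $\{a,b\}$. Choose $1/\beta=\kappa-\varepsilon/2$.

**Construction.** Give the transitions of the NFA distinct names of $g=\lceil\log e\rceil$ bits. We first define two deterministic graphs over $\Gamma=\{0,1,a,b,\diamond\}$.

- In $G_0$, each NFA state is the root of a trie of the names of its outgoing transitions. The leaf for a transition $(r,c,r')$ has a $c$-edge to $r'$. Every final NFA state has a $\diamond$-edge to the initial NFA state $r_0$.
- $H_0$ is a cycle with positions $0,\dots,\lambda-1$, where $\lambda=\ell(g+1)+1$. From position $0$ it reads $\{0,1\}^gT[1]\cdots\{0,1\}^gT[\ell]\diamond$, using parallel edges for the bits.

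Let $h=\lceil\log\lambda\rceil$. Give each position $j$ a distinct marker $\langle j\rangle\in\{\bar0,\bar1\}^h$, using two new letters.

Obtain $G$ from $G_0$ by replacing each $c$-edge with a path that reads $c\{\bar0,\bar1\}^h$, again using parallel edges. Obtain $H$ from $H_0$ by replacing each $c$-edge leaving $j$ with its own path that reads $c\langle j\rangle$. On each path of $H$ with $c=0$, give the last inner state an edge labelled $!$ to a common dead-end state.

Order the eight letters so that $0\prec1\prec a$. Add an initial state whose edges labelled $0$ and $a$ enter position $0$, and whose edge labelled $1$ enters $r_0$. Make all states final and delete the unreachable ones. Call the result $C$. Its language is prefix-closed.

**Size and width after minimization.** Two states of $H$ at different distances from the next $\diamond$ are inequivalent. Two distinct states at the same distance lie on parallel paths, and the letter $!$ distinguishes them.

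Every state of $H$ can read a word containing $!$, whereas the states of $G$ and the dead end cannot. Unlike the initial state, no state of $H$ can read both $0$ and $a$. So minimization merges no state of $H$ with any other state.

Except for position $0$ and the inner states of the paths leaving it, the states of $H$ have distinct signatures of the forms $\langle j-1\rangle$ and $\langle j-1\rangle c\pi$. Here $\pi$ is a proper prefix of $\langle j\rangle$. None of these is a proper suffix of another.

By Lemma 12, the minimum DFA has width $O(egh)$. Its number $m$ of transitions satisfies $\ell\le m=O((\ell+e)gh)$. For large instances, the width is therefore at most $m^\kappa$.

**If the NFA accepts $T$, then $L(C)$ is not Wheeler.** Write an accepting run as a sequence of names and letters, append $\diamond$, and insert the markers of $H$. The resulting word fixes both position $0$ and $r_0$. These states remain distinct after minimization. They are incomparable, because the words $0\prec1\prec a$ reach position $0$, $r_0$ and position $0$, respectively. Apply (F3).

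**If $L(C)$ is not Wheeler, then the NFA accepts $T$.** By (F3) and Lemma 4, $C$ has a twin pair, fixed by some word $\gamma$. Follow its two runs along $\gamma\gamma\gamma\cdots$. These runs never meet.

They cannot both lie in $H$, because every cycle of $H$ uses its only $\diamond$-edge.

They cannot both lie in $G$ either. Every cycle of $G$ reads $\diamond$, or a complete transition name followed by its letter. After this and the following marker, the state is determined by the word just read, so the runs would meet.

Hence one run lies in $H$ and the other in $G$. After a $\diamond$ and its marker, they are at position $0$ and at $r_0$. The next $\lambda$ letters from $\Gamma$ have the form $z_1T[1]\cdots z_\ell T[\ell]\diamond$, with $z_i\in\{0,1\}^g$. Since $G$ reads them from $r_0$, they describe an accepting run on $T$.

**Time.** Constructing and minimizing $C$ takes time $\ell\log^{O(1)}\ell$. An algorithm as in Theorem 3 would thus decide acceptance in time $\ell^{1+\kappa-\varepsilon}\log^{O(1)}\ell$. Since $e\ell=\Theta(\ell^{1+\kappa-\varepsilon/2})$, this contradicts the hypothesis. ∎
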